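\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NQ}{N_{\Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\fq}{\mathfrak q}

\title{Optimal Rational Designs on the Circle at Every Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $t\geq1$ we determine all cardinalities of rational equal-weight
spherical $t$-designs on the circle. They are the positive multiples of an
explicit integer $L_t$, with $\log L_t=t\log t+O(t)$. In particular, the
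smallest rational $8$-design has $1\,040\,449\,536$ points. For all
sufficiently large $t$ we construct infinitely many pairwise nonisometric
designs of the minimum size.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $T=\{z\in\Q(\ii):|z|=1\}$ be the group of rational points of $S^1$,
and put $P_k(X)=\sum_{z\in X}z^k$. A nonempty finite set $X\subset T$ is a
\emph{rational $t$-design} if
\[
 P_k(X)=0\qquad(1\leq k\leq t).
\]
These are the spherical designs of Delsarte, Goethals, and
Seidel~\cite{DGS} on $S^1$ whose nodes are rational. The nodes are distinct
and carry equal weights. Let $\NQ(t)$ be the least size of such a design,
and call a design of that size optimal.

Cui, Xia, and Xiang~\cite{CXX} asked whether a rational $4$-design exists.
Cheng, Hu, and Yu~\cite{CHY} proved that
$\NQ(t)=2304$, $4608$, $9216$, $9216$ for $t=4,5,6,7$. For general $t$ they
found a necessary divisor $D_t$ of the size, with
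$\log D_t=(\frac12+o(1))t\log t$. Misawa, Sawa, and
\v Spiranec~\cite{MSS} obtained the same four minima independently. They
also proved existence at every strength and gave an upper bound at
strength $11$. Neither paper determines $\NQ(t)$ for any $t\geq8$.

We determine it for all $t$. For $4\mid k$ put
\[
 w_k=2^{v_2(k)+2}
 \prod_{\substack{\ell\equiv3\ (4)\text{ prime}\\ \ell+1\mid k}}
 \ell^{v_\ell(k)+1}.
\]
Thus $w_4,w_8,\ldots,w_{24}$ are $48$, $672$, $1584$, $1344$, $912$,
$510048$. For $s\geq0$ define
\[
 L_{4s}=(w_4w_8\cdots w_{4s})^2,\qquad
 L_{4s+1}=2L_{4s},\qquad L_{4s+2}=L_{4s+3}=4L_{4s}.
\]

\begin{theorem}\label{thm:main}
Let $t$ and $N$ be positive integers. A rational $t$-design with $N$ points
exists if and only if $L_t\mid N$.
\end{theorem}

Evaluating the formula, and using Mertens' estimate for the primes
$\ell\equiv3\pmod4$, gives the following.

\begin{corollary}
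For every $t\geq1$ one has $\NQ(t)=L_t$. In particular,
\[
 \NQ(8)=1\,040\,449\,536,\quad \NQ(9)=2\,080\,899\,072,\quad
 \NQ(10)=\NQ(11)=4\,161\,798\,144,
\]
and $\log\NQ(t)=t\log t+O(t)$.
\end{corollary}

Cheng, Hu, and Yu found two nonisometric optimal designs at each of their
four strengths, and asked whether there are infinitely many. We leave that
question open for $4\leq t\leq7$, but answer it at large strength.

\begin{theorem}\label{thm:infinite}
For every sufficiently large $t$ there are infinitely many pairwise
nonisometric optimal rational $t$-designs.
\end{theorem}

The necessity of $L_t\mid N$ comes from a Newton basis for integer-valued
polynomials, that is, a $p$-ordering in the sense of Bhargava~\cite{Bha}.
The constructions follow the pattern of the absorbing method~\cite{RRS}.
We set aside subsets that can be exchanged for others, complete them to an
approximate design, and remove the error by exchanges. The difficulty is
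to do this with only $L_t$ points when $t$ is not large. In
Section~\ref{sec:small}, multiplicities are replaced by distinct points
through disjoint sets with equal moments. That idea is used
in~\cite{MSS}, and exact trades also appear in~\cite{CHY}.

Section~\ref{sec:local} proves the divisibility.
Section~\ref{sec:large} constructs designs with $L_t$ points for
$t\geq16$. Section~\ref{sec:small} does so for $8\leq t\leq15$ and
completes the proof of Theorem~\ref{thm:main}, quoting~\cite{CHY} for
$4\leq t\leq7$. Section~\ref{sec:infinite} proves
Theorem~\ref{thm:infinite}. Appendix~\ref{app} lists three small integer
matrices used in Section~\ref{sec:small}.

\section{Local moment lattices and the sharp divisor}\label{sec:local}

\subsection{Notation}

Sets and multisets are regarded as elements of the group ring $\Z[T]$.
The map
\[
 \Phi=(P_0,\ldots,P_t):\Z[T]\longrightarrow\Z\times\Q(\ii)^t
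\]
is a ring homomorphism. We write $e_0,\ldots,e_t$ for the coordinate
vectors and call the zeroth coordinate the \emph{mass}. A design with $N$
points is a set with $\Phi(X)=Ne_0$. Let $\mu_4=\{\pm1,\pm\ii\}$.

A prime $\ell$ is split if $\ell\equiv1\pmod4$. For such a prime fix
$\mathfrak p_\ell\in\Z[\ii]$ of norm $\ell$, and put
$\rho_\ell=\mathfrak p_\ell/\overline{\mathfrak p}_\ell$. For
$\ell=5,13,17,29$ we take $2+\ii$, $3+2\ii$, $4+\ii$, $5+2\ii$. Up to
$\mu_4$, every $z\in T$ is $\alpha/\overline\alpha$ with
$\alpha,\overline\alpha$ coprime. Its denominator $|\alpha|^2$ is a product
of split primes.

For any prime $\ell$, let $T_\ell$ be the norm-one group of
$\Z_\ell[\ii]=\Z_\ell\otimes\Z[\ii]$. Put
$\cO_\ell=\Z_\ell\times\Z_\ell[\ii]^t$, and let $\cR_\ell\subset\cO_\ell$
be the $\Z_\ell$-span of $\Phi(T_\ell)$. This is a ring. If $\ell$ is not
split, then $T\subset T_\ell$.

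\subsection{A Newton basis}

For odd $\ell$, let $g$ be a topological generator of $T_\ell$, and put
$z_n=g^n$. The order of $g$ modulo $\ell$ is $\ell-1$ if $\ell$ splits and
$\ell+1$ otherwise. The group $T_2$ is the product of $\mu_4$ and the
procyclic group $\{z\equiv1\bmod4\}$. Let $g$ generate the latter, and put
$z_{4m+r}=\ii^rg^m$ for $0\leq r\leq3$. In both cases set
\[
 F_n(z)=\prod_{j<n}(z-z_j),\qquad
 c_\ell=\lceil v_\ell(F_{2t}(z_{2t}))\rceil .
\]
A vector $\xi\in\cO_\ell$ acts linearly on Laurent polynomials of degree
at most $t$, by $z^k\mapsto\xi_k$ and $z^{-k}\mapsto\overline{\xi_k}$.

\begin{lemma}\label{lem:newton}
The vectors $\Phi(z_0),\ldots,\Phi(z_{2t})$ form a basis of $\cR_\ell$.
A vector lies in $\cR_\ell$ if and only if it is integral on
$z^{-t}F_n(z)/F_n(z_n)$ for $0\leq n\leq2t$. In particular,
$\ell^{c_\ell}\cO_\ell\subset\cR_\ell$.
\end{lemma}

\begin{proof}
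We first show that $F_n/F_n(z_n)$ is integral on $T_\ell$. For odd $\ell$,
its value at $g^x$ is the Gaussian binomial coefficient $\binom xn_g$.
For $\ell=2$,
\[
 F_{4m+r}(z)=g^{mr}F_r(zg^{-m})\prod_{j<m}(z^4-g^{4j}).
\]
By the same argument, the product has valuation at least
$a_m=4m+v_2(m!)$ on $T_2$. Reduction modulo $4$ shows that $F_r$ has
valuation at least $d_r$, where $(d_0,\ldots,d_3)=(0,\frac12,\frac32,2)$.
Both bounds are attained at $z_{4m+r}$.

The vectors $\Phi(z_j)$ form a $\Q_\ell$-basis, by Vandermonde. Their
values on the stated polynomials form an integral triangular matrix with
unit diagonal. This gives the first two assertions. The last follows
because $v_\ell(F_n(z_n))$ is nondecreasing in $n$.
\end{proof}

For $t=4s>0$ these formulas give
\begin{equation}\label{eq:c}
 c_2\leq\tfrac52t-1,\qquad \ell^{c_\ell}\leq2^{3t/2}\quad(\ell\text{ odd}),
 \qquad c_\ell=0\quad(\ell>2t+1),
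\end{equation}
and $c_\ell=v_\ell(w_4\cdots w_{8s})$ when $\ell$ is not split.

\begin{theorem}\label{thm:div}
If $\ell$ is not split, then $Ne_0\in\cR_\ell$ if and only if
$v_\ell(N)\geq v_\ell(L_t)$. Hence $L_t$ divides the size of every rational
$t$-design, even if repetitions are allowed.
\end{theorem}

\begin{proof}
We need the largest denominator of the coefficient of $z^t$ in
$F_n/F_n(z_n)$, for $t\leq n\leq2t$.

Let $\ell$ be odd, and put $\Pi_m=\prod_{k=1}^m(g^k-1)$. By the
$q$-binomial theorem, the coefficient is a unit divided by
$\Pi_t\Pi_{n-t}$. The largest valuation of this denominator is
$2v_\ell(\Pi_t)=v_\ell(L_t)$.

Let $\ell=2$, $t=4s+b$, and $n=4m+r$, with $0\leq b,r\leq3$. The
coefficient vanishes unless $r\geq b$, which forces $m\leq2s$. Its
denominator has valuation
\[
 a_s+a_{m-s}+d_r-v_2([z^b]F_r).
\]
All coefficients of $F_0,\ldots,F_3$ are units, except $[z]F_2=-1-\ii$.
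The maximum therefore occurs at $m=2s$, where $r\leq2b$. It equals
$2a_s+\min(b,2)=v_2(L_t)$.
\end{proof}

\section{Constructions of optimal designs at strengths at least 16}
\label{sec:large}

Throughout this section $t=4s\geq16$. Case (ii) below is needed only in
Section~\ref{sec:infinite}.

\begin{proposition}\label{prop:large}
Let $\xi\in\Z\times(5^{-a}\Z[\ii])^t$, with $|\xi_k|\leq1$ for $k\geq1$ and
$\xi\in\cR_\ell$ for every nonsplit $\ell$. Suppose that either
\begin{enumerate}
\item[(i)] $\xi=L_te_0$ and $a=0$; or
\item[(ii)] $8^t\leq\xi_0\leq L_t$, $a\leq t^C$, and $t$ is sufficiently
large in terms of $C$.
\end{enumerate}
Then $\xi=\Phi(X)$ for a set $X\subset T$ whose points are distinct modulo
$\mu_4$.
\end{proposition}

\subsection{Exchanges that alter one moment}

For $x\geq800$, the number of split primes up to $x$ lies between
$x/(2\log x)$ and $1+5/(2\log x)$ times that
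quantity~\cite[Corollary~1.6]{BMOR}. By this estimate, and by inspection
for $t<800$, we can fix a split prime $p$ with $t<p<2t$. Take $p=17$ if
$t=16$, and put $\fq=\overline{\mathfrak p}_p$.

Let $b_k$ be the least integer with $4^{b_k}>8\cdot5^k$, and let
\[
 \mathcal C_k=\{1,\ii\}\cdot\{1,2,\ldots,2^{b_k-2},-2^{b_k-1}\}.
\]
Every Gaussian integer of modulus at most $\sqrt2\cdot5^{k/2}$ is a subset
sum of $\mathcal C_k$. Summing over $1\leq k\leq t$, we have
$\sum b_k=189$ and $\sum b_k^2/k<268$ if $t=16$, and
$\sum b_k\leq0.74t^2$ if $t\geq20$. Put
\[
 \nu=\begin{cases}8900,&t=16,\\5t^3,&t\geq20,\end{cases}
 \qquad n_k=\lceil2b_k\nu/k\rceil\leq6\nu .
\]

\begin{lemma}\label{lem:switch}
For $1\leq k\leq t$ and $c\in\mathcal C_k$ there are sets
$A^0_{k,c},A^1_{k,c}\subset T$ such that
\[
 \Phi(A^1_{k,c})-\Phi(A^0_{k,c})=c\,\phi_ke_k,\qquad
 \phi_k=\gamma_k\fq^{-kn_k},\quad\gamma_k\in\Z[\ii],\quad0<|\phi_k|\leq2 .
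\]
All points of all these sets are distinct modulo $\mu_4$. They have a
common denominator that is prime to $5$ and at most $p^{7\nu}$. The union
$B$ of the sets $A^0_{k,c}$ has at most $3.8\cdot10^{10}$ points if $t=16$,
and at most $9t^9$ points if $t\geq20$.
\end{lemma}

\begin{proof}
We first construct a set $W$ of $p$-adic units such that
\begin{equation}\label{eq:cover}
 \{(P_k(A))_{1\leq k\leq t}:A\subset W\}
 \quad\text{covers}\quad\prod_{k=1}^t\Z[\ii]/\fq^k .
\end{equation}
Put $h(b)=(5+b\ii)/(5-b\ii)$. For $0\leq j<t$ let
$\sigma_j=\prod_e([h(p^e)]-[1])$, where $e$ runs over the powers of two in
the binary expansion of $j$. The coefficients of $\sigma_j$ are $0,\pm1$,
and $P_k(\sigma_j)$ has $\fq$-valuation exactly $j$ for $1\leq k\leq t$.

For each $j$ and each $x\in\{1,\ldots,t-j\}$, take $p-1$ translates
$z\sigma_j$ with $z\equiv x\pmod\fq$. We arrange below that all their
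supports are disjoint, and let $W$ be the union of the supports. Start
with the union of the negative parts. The matrix $(x^k)_{j<k\leq t}$ is
invertible modulo $p$. Hence, by adding some translates of $\sigma_j$, we
can prescribe the $j$th $\fq$-adic digit of every $P_k$ with $k>j$,
without changing lower digits. Doing so for $j=0,1,\ldots$ proves
\eqref{eq:cover}.

To choose the multipliers $z$, fix a primitive root $x_0$ modulo $p$. For
each power of two $e<(p-1)/4$, choose $h(b)\equiv x_0^e\pmod\fq$ with
$|b|<p$ and $5\nmid b$. Subset products of these points, times $\mu_4$,
give every nonzero residue. Now list in increasing order the split primes
dividing neither $5p$ nor a denominator used so far. The subset products
of the $\rho_\ell$, for the first
$\lceil\log_2((p-1)t(t+1)/2)\rceil$ of these primes, provide a different
tag for each translate. Let $z$ be the tag times a point correcting its
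residue. The next $2\sum b_k$ primes provide a separate
$\omega_{k,c}=\rho_\ell$ for each pair $(k,c)$.

Let $H_W$ bound the product of the denominators of the $h(b)$ and
$\rho_\ell$ used in one set $\omega_{k,c}W$. If $t=16$, the points $h(b)$
contribute at most $17^{34}$, and so exclude at most $21$ primes. The
twelve tag primes are then at most $373$, and the later primes are below
$20000$. Thus $H_W\leq17^{63}$, and $|W|=7776$. If $t\geq20$, the points
$h(b)$ contribute at most $p^{4.5t}$, and all the chosen primes are below
$t^4$. Thus $H_W\leq p^{8t}$, and
$|W|\leq(p-1)\binom{t+2}3\leq0.39t^4$. With $E=6\nu|W|+2^{b_t}$, both cases
give
\begin{equation}\label{eq:count}
 (2E+1)^{2t+1}H_W^{t(t+1)/2}<p^\nu .
\end{equation}

Fix $k$ and $c$, and let $\phi\in\fq^{-kn_k}\Z[\ii]$ with $|\phi|\leq1$.
Apply \eqref{eq:cover} in the layers $\omega_{k,c}W\rho_p^n$, for
$n=n_k,\ldots,1$ in turn. This gives a subset $A$ of their union for which
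the remainder $\Phi(A)-c\phi e_k$ is $\fq$-integral. Its $j$th coordinate
has modulus at most $E$ and lies in $\beta^{-j}\Z[\ii]$, for a fixed
$\beta$ with $|\beta|^2\leq H_W$. By \eqref{eq:count}, there are fewer than
$p^\nu$ possible remainders.

There are at least $p^{kn_k}\geq p^{\nu|\mathcal C_k|}$ choices of $\phi$.
Two of them therefore have the same remainder for every
$c\in\mathcal C_k$. Let $\phi_k$ be their difference, and delete the common
part of each corresponding pair of subsets. The two sets in a pair have
equal size, so $|B|\leq|W|\sum b_kn_k$. The stated bounds follow.
Valuations at $p$ and at the chosen primes determine the translate to
which a point belongs, and this gives distinctness modulo $\mu_4$.
\end{proof}

The lemma gives no control over the prime factors of $\gamma_k$, and
$\phi_k$ may be very small. We therefore solve the moment equations
exactly at these primes and at infinity, using few different points.

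\subsection{Local solutions with few generators}

Let $S$ be a finite set of primes containing every prime up to $11t^2$,
and put $T_S=\prod_{\ell\in S}T_\ell$.

\begin{lemma}\label{lem:finite}
There is an integer $N_1\leq70t^32^{5t/2}$, depending only on $t$, with the
following property. Every element of $\prod_{\ell\in S}\cR_\ell$ of mass
$N_1$ is $\Phi(Y)$ for a multiset $Y$ in $T_S$. Each point of $Y$ is a
product of at most two members of a list of
$2t^2+4t+3+\pi(11t^2)$ elements.
\end{lemma}

\begin{proof}
Let $\mathfrak m_\ell\subset\cR_\ell$ be the ideal of mass zero. We choose
$\theta\in T_\ell$ with $\Phi(\theta)\equiv1\pmod{2\ell\cR_\ell}$. Start
with $\theta_0$ such that $v_\ell(\theta_0-1)=v_\ell(2\ell)$. If
$\ell>2t+1$, take $\theta=\theta_0$. Otherwise raise $\theta_0$ to the
least power of $\ell$ exceeding $2t$, and square once more if $\ell=2$.
This works because $(\Phi(\theta_0)-1)^{2t+1}\in\ell\cR_\ell$, by
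Cayley--Hamilton.

Put $I_\ell=(\Phi(\theta)-1)\cR_\ell$. By Lemma~\ref{lem:newton},
$I_\ell\supset M_\ell\mathfrak m_\ell$, where
$M_\ell=\ell^{c_\ell+\max_{1\leq k\leq t}v_\ell(\theta^k-1)}$. By
\eqref{eq:c},
\[
 M_2\leq16t^22^{5t/2},\qquad
 M_\ell\leq2t^2\ell^22^{3t/2}\quad(\ell\text{ odd}),\qquad
 M_\ell=\ell\quad(\ell>2t+1).
\]
Replacing $z_j$ by $z_j\theta^{n\ell^e}$ changes $\Phi(z_j)$ by
$n\ell^e(\Phi(\theta)-1)\Phi(z_j)$ modulo $\ell^{e+1}I_\ell$. Since the
$\Phi(z_j)$ form a basis, successive approximation shows that any error in
$I_\ell$ can be removed by moving $z_0,\ldots,z_{2t}$.

Regard the $z_j$ as points of $T_S$. For each $\ell\leq11t^2$, let $g$ run
over topological generators of $T_\ell$, two for $\ell=2$ and one
otherwise, with component $1$ at the other primes. Take
\[
 Y=\sum_{j=0}^{2t}[x_j]+\sum_{j=1}^{2t^2}[y_j]
 +\sum_{\ell,g}\sum_{j=0}^{2t}
 \bigl(m_{g,j}[gz_j]+(M_\ell-m_{g,j})[z_j]\bigr),
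 \qquad0\leq m_{g,j}<M_\ell .
\]
Its size $N_1$ satisfies the stated bound. It suffices to reach the target
modulo every $I_\ell$ with $x_j=z_j$. For $\ell\leq11t^2$ we choose the
$m_{g,j}$, using the fact that the vectors $(\Phi(g)-1)\Phi(z_j)$ span
$\mathfrak m_\ell$.

For $\ell>11t^2$ we choose the $y_j$. Weil's bound for
curves~\cite{Bom} gives $|\sum e^{2\pi\ii f/\ell}|\leq2t\sqrt\ell$. Here
the sum is over the conic $x^2+y^2=1$ over $\mathbb F_\ell$, and $f$ is a
polynomial of degree at most $t<\ell$ that is nonconstant on the conic.
So each nontrivial Fourier coefficient of the distribution of
$(z,\ldots,z^t)$ on $(\Z[\ii]/\ell)^t$ has modulus at most
$2t\sqrt\ell/(\ell-1)\leq\ell^{-1/t}$. There are $\ell^{2t}-1$ such
coefficients. By Fourier inversion, sums of $2t^2$ terms take every value.
\end{proof}

\begin{lemma}\label{lem:real}
Let $K\geq5$, let $n\geq t^2K$ be an integer, and let $|y_k|\leq K$ for
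$1\leq k\leq t$. Some multiset of $n$ points of $S^1$, with at most $4t+3$
different points, has $P_k=y_k$ for these $k$.
\end{lemma}

\begin{proof}
Write $n$ as a sum of $r\geq n/(2t+2)$ terms $m\in\{2t+1,2t+2\}$. Let $A$
be the Taylor polynomial of degree $t$ of $\exp(-\sum y_kz^k/(rk))$. Since
$\sum|y_k|/(rk)<\log2$, it has no zero in the closed unit disc. By the
maximum principle and reflection, all $m$ zeros of
$A(z)+z^m\overline{A(1/\overline z)}$ lie on $S^1$. This polynomial agrees
with $A$ through degree $t$, so the reciprocals of its zeros have power
sums $y_k/r$. Take the union of the $r$ multisets.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $4\mid q$, let $S$ be the set of prime factors of $q$, and let
$0<\delta\leq1$. Every element of $T_S\times S^1$ is approximated, modulo
$q$ and within $\delta$, by a point of $T$ whose denominator is prime to
$q$ and at most $(5q/\delta)^2$.
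\end{lemma}

\begin{proof}
After multiplication by an element of $\mu_4$, the $2$-adic component is
$1$ modulo $4$. Each finite component $z$ is then
$\alpha_\ell/\overline\alpha_\ell$ with $\alpha_\ell$ a unit: take
$(1+z)/2$ or $\ii(1-z)$. Choose $\alpha\in\Z[\ii]$ congruent to the
$\alpha_\ell$ modulo $q$ and within $q$ of $(4q/\delta)z_\infty^{1/2}$.
Then $\alpha/\overline\alpha$ has the required properties.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:large}}

\emph{Step 1: parameters.} Let $d$ be the product of $5^a$, the split
primes up to $2t+1$, and the common denominator from
Lemma~\ref{lem:switch}. For $\ell\mid d$ put $f_\ell=v_\ell(d)+c_\ell$. Set
\begin{gather*}
 q=\prod_k|\gamma_k|^2\prod_{\ell\mid d}\ell^{tf_\ell}
   \prod_{\ell\leq11t^2}\ell^{c_\ell+1},\qquad
 \varepsilon=\frac{\min_k|\phi_k|}{tL_t},\\
 J=\lceil\log_2L_t\rceil,\qquad G=(5\cdot4^{J+1}q/\varepsilon)^2 .
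\end{gather*}
Since $w_k$ divides the numerator of $\rho_5^k-1$, we have
$w_k\leq2\cdot5^{k/2}$ and $J\leq t^2/2$. Let $S$ be the set of prime
factors of $q$. A \emph{generator} will mean a point supplied by
Lemma~\ref{lem:approx} with $\delta=4^{-J-1}\varepsilon$. Its denominator
is at most $G$. We shall use fewer than
\[
 r=2t^2+8t+9+\pi(11t^2)+J
\]
generators. Put $\Lambda=\lceil1.3\,r\log_5G\rceil$ and
$Z=B\cdot\{1,\rho_5,\ldots,\rho_5^\Lambda\}$. Define $Z^*$ in the same way
from the union of all the sets $A^0_{k,c}$ and $A^1_{k,c}$. We claim that
\begin{equation}\label{eq:room}
 \xi_0\geq3|Z|+402\,t^52^{5t/2}.
\end{equation}

In case (ii), $|Z|=t^{O_C(1)}$, and the claim follows. In case (i),
Lemma~\ref{lem:switch} gives
$\log_pG\leq2\nu(2\sum b_k+b_t+7t+1)$. The first three terms come from the
$\gamma_k$, from $\min|\phi_k|$, and from $d^t$. The last covers all
remaining factors. We obtain the upper bounds
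\[
\begin{array}{c|cccc}
 &r&\log_pG&\Lambda+1&3|Z|\\\hline
 t=16&1160&9.2\cdot10^6&2.5\cdot10^{10}&2.9\cdot10^{21}\\
 t\geq20&5t^2&20t^5&15t^8&405t^{17}
\end{array}
\]
The resulting bound for the right side of \eqref{eq:room} is below
$3.4\cdot10^{21}$, $10^{25}$, $10^{28}$ at $t=16,20,24$. The corresponding
values of $L_t$ exceed $4.7\cdot10^{21}$, $10^{27}$, $10^{39}$. For
$t\geq24$, replacing $t$ by $t+4$ multiplies the bound by less than $48^2$
and multiplies $L_t$ by at least $48^2$. This proves \eqref{eq:room}.

\emph{Step 2: an exact solution at $S$ and at infinity.} Put
$\eta_\ell^\pm=\rho_\ell^{\pm f_\ell}$ for $\ell\mid d$, except that
$\eta_5^+=\rho_5^{f_5+\Lambda}$. Put $\eta_\ell^\pm=1$ for the other
$\ell\in S$. Multiplying $\prod_\ell\eta_\ell^\pm$ by a generator gives
$\eta^\pm\in T$ with $\eta^\pm/\eta^\pm_\ell\equiv1\pmod q$ in
$\Z_\ell[\ii]$ for each $\ell\in S$. Choose $0\leq m_\ell<\ell^{c_\ell}$
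with $m_\ell\equiv-N_1\pmod{\ell^{c_\ell}}$, and set
\[
 D=[\eta^+]+[\eta^-]+3[1],\qquad
 Y_0=\sum_{\ell\mid d}m_\ell([\eta_\ell^+]+[\eta_\ell^-]),\qquad
 N_2=\xi_0-3|Z|-|Y_0|-5N_1 .
\]
The vector
\[
 \xi'=\Phi(D)^{-1}\bigl(\xi-3\Phi(Z)-\Phi(Y_0)-N_2\Phi(1)\bigr)
\]
has mass $N_1$. We check that $\xi'\in\cR_\ell$ for $\ell\in S$.

If $\ell\nmid d$, the second factor lies in $\cR_\ell$, by hypothesis or by
\eqref{eq:c}. Also $\Phi(D)\equiv5\pmod{\ell\cR_\ell}$ is a unit. If
$\ell\mid d$, consider either prime above $\ell$. One of $\eta^\pm$ and the
matching $\eta_\ell^\pm$ have a pole there. It is deeper by at least
$c_\ell$ than that of any other term. Hence
$\xi'_k\equiv-m_\ell\equiv N_1\pmod{\ell^{c_\ell}}$ for $k\geq1$, and
$\xi'\in N_1\Phi(1)+\ell^{c_\ell}\cO_\ell\subset\cR_\ell$.

Lemma~\ref{lem:finite} gives $Y_1$ in $T_S$ with $\Phi(Y_1)=\xi'$. Give its
points the component $1$ at infinity. Since
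$|\rho_5^k-1|\geq2\cdot5^{-k/2}$, we have $|P_k(Z)|\leq5^{t/2}|B|$ for
$1\leq k\leq t$. The coordinates of positive degree of
\[
 \xi-3\Phi(Z)-\Phi(Y_0)-N_1\Phi(D)
\]
are therefore at most $K=400t^32^{5t/2}$ in modulus. By \eqref{eq:room},
its mass $N_2$ is at least $t^2K$. Lemma~\ref{lem:real} represents this
vector by a multiset $Y_2$ in $S^1$. Give these points the component $1$
at $S$. Then $3Z+Y_0+DY_1+Y_2$ has moment vector $\xi$ at every
$\ell\in S$ and at infinity.

\emph{Step 3: distinct rational points.} Replace the list in
Lemma~\ref{lem:finite}, and the different points of $Y_2$, by generators.
Choose further generators $\tau_j\equiv1\pmod q$ approximating
$\exp(\ii\varepsilon4^{-j})$, for $1\leq j\leq J$. Their $2^J\geq L_t$
subset products are distinct and lie within $\varepsilon/2$ of $1$.
Multiply each point of $Y_0+DY_1+Y_2$ by one of these products, chosen
greedily. We obtain a set $Y$ whose points are distinct modulo $\mu_4$
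from each other and from those of $Z^*$.

Let $H\leq G^r$ be the product of the denominators of all generators, with
$\tau_1$ counted twice. We need $\zeta\in T$ with $\zeta\equiv1\pmod q$ and
$|\zeta-1|\leq\varepsilon$, whose denominator $H'$ satisfies
\begin{equation}\label{eq:zeta}
 H\mid H',\qquad8H'\leq5^\Lambda .
\end{equation}
Take $\zeta_0=\alpha_0/\overline\alpha_0$ in lowest terms, with denominator
$H$. Let $n$ be the number of primes dividing $H$. They all exceed $2816$,
so $9^n\leq H^{0.28}$. Approximate $\zeta_0^{-1}$ as in
Lemma~\ref{lem:approx}, with the radius $4q/\delta$ enlarged by the factor
$3^n$. Then each $\alpha+qj$ with $0\leq j<3^n$ may be used. By
inclusion--exclusion, at least $3^n\prod_{\ell\mid H}(1-1/\ell)-2^n>0$ of
them are prime to $\overline\alpha_0$. Multiplying the resulting point by
$\zeta_0$ gives $\zeta$, with $H\mid H'$ and $H'\leq9^nGH$. This proves
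\eqref{eq:zeta}.

At a prime dividing the denominator of $\tau_1$, the valuation of $\zeta$
is larger in absolute value than that of any point of $Y$. So the points
of $Y$, $Z^*$, $\zeta Z^*$, and $\zeta^{-1}Z^*$ are all distinct modulo
$\mu_4$. The set $X_0=Y\cup Z\cup\zeta Z\cup\zeta^{-1}Z$ has $\xi_0$
points. It arises from the solution in Step 2 by multiplying each point by
a factor that is $1$ modulo $q$ and within $\varepsilon$ of $1$. By the
choice of $q$ and $\varepsilon$, the number
$x=(\xi_k-P_k(X_0))/\phi_k$ satisfies
\[
 |x|\leq1,\qquad x\in H'^{-k}\mathfrak a_\Lambda,\qquad
 \text{where }\mathfrak a_j=(2-\ii)^{-kj}\Z[\ii].
\]

\emph{Step 4: removing the error.} Fix $k$. Write
$\zeta=\alpha/\overline\alpha$ in lowest terms, up to $\mu_4$. By
coprimality, $x=\zeta^kx_1+\zeta^{-k}x_2+x_3$ with
$x_i\in\mathfrak a_\Lambda$. We may reduce $x_1$ modulo
$\overline\alpha^k\mathfrak a_\Lambda$ and $x_2$ modulo
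$\alpha^k\mathfrak a_\Lambda$. By \eqref{eq:zeta}, this gives
$|x_1|,|x_2|\leq\frac14$ and $|x_3|\leq\frac32$.

Put $R=5^{k/2}/\sqrt2>\frac32$. Suppose $y\in\mathfrak a_j$, with $j\geq1$
and $|y|\leq R$. The Gaussian integers $c$ with
$y-c\rho_5^{kj}\in\mathfrak a_{j-1}$ form a class modulo $(2-\ii)^k$. One
of them leaves a remainder of modulus at most $R$, and then $|c|\leq2R$.
By induction, each $x_i$ has the form $\sum_{j=0}^\Lambda y_j\rho_5^{kj}$,
where every $y_j$ is a subset sum of $\mathcal C_k$.

In $\zeta Z$, $\zeta^{-1}Z$, and $Z$, replace the corresponding translates
of $A^0_{k,c}$ by those of $A^1_{k,c}$. This adds exactly $x\phi_ke_k$ to
the moment vector. Doing so for every $k$ gives $X$. \qed

\section{Constructions of optimal designs at strengths 8 through 15}
\label{sec:small}

At these strengths the sets of Lemma~\ref{lem:switch} are too large. We
replace them by an explicit configuration. Let $s\in\{2,3\}$. Most of the
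design will consist of full $\mu_4$-orbits, so we work with fourth powers.
Put
\[
 u_\ell=\rho_\ell^4,\qquad\Gamma_\ell=\{z^4:z\in T_\ell\},\qquad
 \Psi(u)=(1,u,\ldots,u^s).
\]
Let $\cR'_\ell\subset\cO'_\ell=\Z_\ell\times\Z_\ell[\ii]^s$ be the span of
$\Psi(\Gamma_\ell)$. Define
\[
 W=\begin{cases}\{1,u_{13}\}\{1,u_{17}\}\{1,u_{29}\},&s=2,\\
 \{1,u_{13}\}\{1,u_{17}\},&s=3,\end{cases}\qquad
 S_n=W\{1,u_5,\ldots,u_5^n\},\qquad\cM_n=\Psi(\Z[S_n]).
\]
We use the following parameters.
\[
\begin{array}{c|cccccc}
 s&n&\lambda&M&m&m'&K\\\hline
 2&200&5/4&7200&255&580&2\cdot10^4\\
 3&400&100&6\cdot10^9&750&1900&6\cdot10^9
\end{array}
\]

\subsection{The cube on the primes 5, 13, and 17}

Let $C=\{1,u_5\}\{1,u_{13}\}\{1,u_{17}\}$. Its points are $z_\alpha^4$,
where $z_\alpha=\alpha/(9-32\ii)$ and $\alpha$ runs over
\begin{equation}\label{eq:alpha}
 9+32\ii,\quad23+24\ii,\quad33+4\ii,\quad31-12\ii
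\end{equation}
and their conjugates. The distance between two vertices is $48\omega/c^2$,
where $c$ is the product of the primes at which they differ. The values of
$\omega$ are
\begin{equation}\label{eq:omega}
\begin{array}{ll}
 1,\ 5,\ 10&\text{on the edges, four times each},\\
 84,\ 154;\ \ 91,\ 231;\ \ 385,\ 1995&\text{for }c=65;\ 85;\ 221,
 \text{ twice each},\\
 45264,\ 4324,\ 23606,\ 50654&\text{on the conjugate pairs in }
 \eqref{eq:alpha}.
\end{array}
\end{equation}
If both vertices are $\ell$-adic units, their difference has valuation
$v_\ell(48\omega)$.

For split $\ell$, identify $\Q\otimes\cO'_\ell$ with $\Q_\ell^{2s+1}$,
indexed by the degrees $-s,\ldots,s$, so that $v_\ell(u_\ell)=-4$. Call
$u_\ell^j\Gamma_\ell$ the $j$th \emph{layer} at $\ell$. Let $\cO[e]$ be the
lattice with component $\ell^{-4je}\Z_\ell$ in degree $j>0$ and $\Z_\ell$
in the other degrees.

\begin{lemma}\label{lem:cube}
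\textup{(a)} If $\ell\nmid1105$, then $\Psi(C)$ spans $\cR'_\ell$. If such
an $\ell$ is split, then $\cR'_\ell=\cO'_\ell$.

\textup{(b)} Let $\ell=5,13,17$, and put $\delta=5^s,13,1$ respectively.
Let $F=C\cap\Gamma_\ell$. Consider translates of $F$ in layers between $0$
and $e\geq1$, including both extreme layers. The $\Z_\ell$-span of their
moment vectors contains $\delta\cO[e]$, and contains $\Psi(u)$ for all $u$
in the layers that occur. If an intermediate layer occurs, or if
$\ell=17$, it contains $e_0$ and the images of all the layers
$0,\ldots,e$.
\end{lemma}

\begin{proof}
Call $d$ points of $\Gamma_\ell$ evenly distributed if, modulo each power
of $\ell$, the numbers of them in any two classes of $\Gamma_\ell$ differ
by at most one. Such points minimize the valuation of the Vandermonde
determinant. By Cramer's rule, they span the moment vectors of all of
$\Gamma_\ell$ in any $d$ consecutive degrees.

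(a) Modulo $9,7,11,19,23$, the group $\Gamma_\ell$ has $3,2,3,5,6$ classes.
By \eqref{eq:omega}, $C$ has $7,12,7,3,2$ congruent pairs, the least
possible numbers. It has none modulo a higher power. Any other odd
$\ell\nmid1105$ divides $\omega$ for at most one pair. At $\ell=2$, only
$45264$ is divisible by $8$. In every case seven vertices are evenly
distributed. For split $\ell$ they are distinct modulo $\ell$.

(b) By \eqref{eq:omega}, the four points of $F$ are distinct modulo $25$
if $\ell=5$, and modulo $17$ if $\ell=17$. If $\ell=13$, they meet all
three classes modulo $13$ and are distinct modulo $13^2$. Hence in $s+1$
consecutive degrees they span the same lattice as $\Gamma_\ell$. By
Lagrange interpolation, this lattice contains $\delta\Z_\ell^{s+1}$.

Modulo $\ell^4\cO[e]$, layer $0$ is supported in degrees $-s,\ldots,0$,
layer $e$ is supported in degrees $0,\ldots,s$, and an intermediate point
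equals $e_0$. So the span contains $\delta\cO[e]$ modulo $\ell^4\cO[e]$.
Since $\delta\mid\ell^3$, Nakayama's lemma shows that it contains
$\delta\cO[e]$. The other assertions can now be read off modulo
$\ell^4\cO[e]$.
\end{proof}

Thus, for $j\geq1$, each $\cM_j\otimes\Z_\ell$ is stable under
$\Gamma_\ell$, and it is independent of $j$ when $\ell\ne5$.

Appendix~\ref{app} lists $|W|$ independent vectors $\tau_i\in\Z[W]$ with
\begin{equation}\label{eq:digit}
 (2-\ii)^{4j+s}\mid P_j(\tau_i)\qquad(0\leq j\leq s).
\end{equation}
At $5$ we have $\Psi(u_5^2\tau_i)\in5^s\cO[1]$. Lemma~\ref{lem:cube}
therefore gives $\Psi(u_5^j\tau_i)\in\cM_{j-1}$ for $j\geq2$. Define $\mu$
on $S_n$ by $\mu=M/2$ on $S_1$, and $\mu(u_5^jw)=\sum_i|\tau_i(w)|$ for
$j\geq2$.

\begin{lemma}\label{lem:strip}
If $\xi\in\cM_n$ and all $|\xi_j|\leq50$, then $\xi=\Psi(a)$ for some
$a\in\Z[S_n]$ with $|a|\leq\mu$.
\end{lemma}

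\begin{proof}
Let $I$ be the right inverse of $\Psi$ on $\mathbb R[S_1]$ of least
Euclidean norm. The interpolation bound \eqref{eq:interp} is dual to
$\|I\Psi(u)\|_2\leq\lambda$ for $|u|=1$. By Fourier inversion,
$\|I\xi\|_2\leq50(2s+1)\lambda$.

Treat $j=n,\ldots,2$ in turn. Modulo $\cM_{j-1}$, the current vector is
$\Psi(u_5^ja_j)$ with $a_j=\sum x_i\tau_i\in\Z[W]$ and $x_i\in\Q$. Each
$x_i$ may be changed by an integer. Do so randomly and independently, so
that $|x_i|\leq1$, the mean is zero, and the variance is at most
$\frac14$. Put $\sigma^2=\sum\|\tau_i\|_1^2$. For some outcome, subtracting
$\Psi(u_5^ja_j)$ increases $\|I\xi\|_2^2$ by at most
$\lambda^2\sigma^2/4$.

The final vector $\xi'$ lies in $\cM_1$. Appendix~\ref{app} gives integer
vectors forming a real basis of the kernel of $\Psi$ on $\mathbb R[S_1]$.
Their absolute values sum to at most $\varrho$ at each point. Rounding in
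this basis gives an integer preimage of $\xi'$ within $\varrho/2$ of
$I\xi'$ at each point. Its entries have modulus at most
\[
 \varrho/2+\lambda\bigl(50(2s+1)+\sigma\sqrt n/2\bigr)\leq M/2 .
\]
Here we may take $(\sigma,\varrho)=(200,3000)$ for $s=2$, and
$(8.1\cdot10^5,4\cdot10^9)$ for $s=3$.
\end{proof}

\subsection{Trades through a common point}

Let $\psi$ map a finite set $\Sigma$ to an abelian group. A \emph{trade} is
a pair of disjoint nonempty subsets of the same size, at most $m$, with
the same sum of $\psi$.

\begin{lemma}\label{lem:trade}
Suppose the $m$-subsets of $\Sigma$ have fewer than $(|\Sigma|/4m^2M)^m$
different sums. Then there are $\sigma\in\Sigma$ and $M$ trades
$(B_i,C_i)$ with $\sigma\in B_i$, such that all the sets
$B_i\setminus\{\sigma\}$ and $C_i$ are disjoint.
\end{lemma}

\begin{proof}
Suppose not. For each $\sigma$, a maximal family of this kind covers a set
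$U_\sigma$ of fewer than $2mM$ other points, and every trade through
$\sigma$ meets $U_\sigma$. Join $\sigma$ to the points of $U_\sigma$. The
resulting graph has average degree at most $4mM-2$. By Tur\'an's theorem it
has an independent set of size at least $|\Sigma|/4mM$. Two $m$-subsets of
this set have the same sum. Deleting their common part gives a trade
inside the independent set, a contradiction.
\end{proof}

Let $H$ be the product of the split primes in $[37,617]$ if $s=2$, and in
$[37,1000]$ if $s=3$. Let $\Sigma$ be the set of subset products of the
$\rho_\ell$ with $\ell\mid H$. Then $|\Sigma|=2^{50}$ and $H<2^{399}$ for
$s=2$, while $|\Sigma|=2^{76}$ and $H<2^{659}$ for $s=3$. Our parameters
satisfy
\[
 \Bigl(\frac{|\Sigma|}{4m^2M}\Bigr)^m>(2m+1)^{2s}H^{2s(s+1)},\qquad
 \Bigl(\frac{|\Sigma|}{4m'^2M}\Bigr)^{m'}>4^{2s+1}(2m'+1)^{6s}H^{6s^2}.
\]
On $m$-subsets of $\Sigma$, the moment $P_k$ takes at most $(2m+1)^2H^k$
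values. So Lemma~\ref{lem:trade} supplies two families. The \emph{first}
has sets of size at most $m$ and preserves $\Psi(z^4)$. The \emph{second}
has sets of size at most $m'$. It preserves $z^k$ for $k<4s$ with
$4\nmid k$, and $\Psi(z^4)$ modulo $4\cR'_2$.

\subsection{The incomplete orbits}

For $y\in\Z[T]$ write $\Psi_4(y)=(P_0(y),P_4(y),\ldots,P_{4s}(y))$.

\begin{lemma}\label{lem:seed}
For $4s\leq t\leq4s+3$ there is a set $Y\subset T$ with $|Y|\leq4m'K$ such
that
\[
 P_k(Y)=0\quad(k\leq t,\ 4\nmid k),\qquad
 \Psi_4(Y)\equiv L_te_0\pmod{4\cR'_2}.
\]
Its fourth powers lie in $u_{13}^2C\Sigma^4$, where
$\Sigma^4=\{z^4:z\in\Sigma\}$.
\end{lemma}

\begin{proof}
For $t\geq4s+2$ take $Y=\varnothing$. For the other two cases, consider
$\cR_2$ at strength $4s$. Let $\mathcal K$ be its sublattice vanishing in
the degrees not divisible by $4$. Then
$4\cR'_2\subset\mathcal K\subset\cR'_2$. The basis of
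Lemma~\ref{lem:newton} contains $2s$ full orbits. Their sums lie in
$4\cR'_2$ and span a saturated sublattice of $\mathcal K$ of corank one.
Hence $\mathcal K/4\cR'_2$ is cyclic, of order at most $4$.
Theorem~\ref{thm:div} gives $L_{4s}e_0\in\mathcal K$. At strength $4s+3$ it
gives $2L_{4s}e_0\notin4\cR'_2$. Therefore every element of
$\mathcal K\setminus2\cR'_2$ is $\pm L_{4s}e_0$ modulo $4\cR'_2$.

We construct such an element on the cube. A function of $\alpha$ is called
symmetric or antisymmetric according to its behaviour under conjugation,
and is specified by its values on \eqref{eq:alpha}. Write
$\alpha^2=A+\ii B$. The symmetric function
\begin{equation}\label{eq:chi}
 \chi=(342,26,-121,-247)
\end{equation}
is orthogonal to $1,B^2,B^4$. Define a symmetric $f$ and an antisymmetric
$h$ as follows. For $s=2$,
\[
 f=(1653,-5017,968,348),\qquad h=(6646,1776,3566,9046).
\]
For $s=3$, put $f=D_1\chi/A$ and $h=D_2\chi/B$. Here
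$D_1=943\cdot47\cdot1073\cdot43$, and $D_2$ is the multiple of $136896$ of
least modulus with $D_2\equiv D_1\pmod{1105}$.

In both cases $f$ and $h/2$ are integer-valued and orthogonal to
$\alpha^k$ for $k\equiv2\pmod4$, $|k|<4s$. Moreover
$x+\ii x'=(f+\ii h)/\overline\alpha$ is a Gaussian integer. For $s=2$ its
values are $-179+102\ii$, $-143-72\ii$, $16+110\ii$, $108+250\ii$. For
$s=3$, use $AB(f+\ii h)\equiv\ii D_1\chi\overline\alpha^2\pmod{1105}$. The
function $x+\ii x'$ annihilates $\alpha^k$ for $k\equiv1\pmod4$, $|k|<4s$,
and $x+x'\equiv f\pmod2$. Thus
\[
 y=\sum_\alpha\Bigl(x[z_\alpha]+x'[\ii z_\alpha]
 +\frac{f-x+x'}2\bigl([z_\alpha]+[-z_\alpha]\bigr)\Bigr)
\]
has $P_k(y)=0$ for $k<4s$ with $4\nmid k$. Also
$\|y\|_1\leq\sum(|f|+2|x|+2|x'|)\leq K$, and each $\alpha$ contributes at
most $M$.

Write $z_\alpha^4=g^{4e_\alpha}$ in $\Gamma_2$. Then
$v_2(e_\alpha-e_{\alpha'})=v_2(\omega)$. Modulo $2$, the last polynomial of
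Lemma~\ref{lem:newton} takes the value
$\sum f(\alpha)\binom{e_\alpha}{2s}$ on $y$. For $s=2$, $f$ is odd on the
first two pairs, whose exponents differ by $0$ and $4$ modulo $8$. For
$s=3$, $f$ is odd on the last two pairs. The values of $\omega$ among
these four points are $10,84,23606,50654$, so their exponents fill a
parity class modulo $8$. In both cases the sum is odd, and
$\Psi_4(y)\notin2\cR'_2$.

Let $\sigma$ be the common point of the second family of trades. Multiply
$y$ by $\sigma\rho_{13}^2$, and change its sign if necessary to obtain the
class $L_{4s}e_0$. Split it into terms $\pm[z\sigma]$. Replace each term by
$\pm z(C_i-(B_i\setminus\{\sigma\}))$, using different $i$ for terms with
the same $\alpha$. The result has coefficients $\pm1$ on points in
different $\mu_4$-orbits, with at most $m'K$ of each sign.

For $t=4s$, replace each $-[z]$ by $\{\ii z,-z,-\ii z\}$. For $t=4s+1$,
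replace $[z]$ by $\{\pm z\}$ and $-[z]$ by $\{\pm\ii z\}$. This gives $Y$.
\end{proof}

\subsection{Completion of the design}

\begin{proposition}\label{prop:small}
For $8\leq t\leq15$ there is a rational $t$-design with $L_t$ points.
\end{proposition}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:seed}, and put
$\xi=\frac14(L_te_0-\Psi_4(Y))$. It suffices to find a set of fourth
powers with moment vector $\xi$ that avoids layers $2$ and $3$ at $13$. Its
fourth roots, together with $Y$, form the design.

Transfer the first family of trades to $\Sigma^4$, and let $\sigma_0$ be
its common point. The map
$u\mapsto\overline u\,u_{13}^5\prod_{\ell\mid H}u_\ell$ gives another
family, with common point $\sigma_1$. For each of these two families and
each $u\in S_n$, take
\[
 uC_i\quad(i\leq\mu(u)),\qquad
 u(B_i\setminus\{\sigma_e\})\quad(\mu(u)<i\leq2\mu(u)),
\]
where $\sigma_e$ is the common point. Let $A$ be the disjoint union of
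these sets. By exchanging the two sides of trades, we can add
$\Psi(\sigma_0a_0+\sigma_1a_1)$ to $\Psi(A)$, for any $a_0,a_1\in\Z[S_n]$
bounded by $\mu$. All points involved lie in layers $0,1,5,6$ at $13$.

We next add $N'=\xi_0-|A|$ points in layer $4$. Let
$\varepsilon\in\mathbb C^s$ be the part of $\Psi(A)-\xi$ of positive
degree. For $1\leq j\leq s$, sums of consecutive powers of $u_5^j$ have
modulus at most $2$. Also $|P_j(S_1)|\leq0.2$ for $s=2$, and
$|P_j(S_1)|\leq4.3$ for $s=3$. The inequalities
\[
 |A|\leq4m\sum_u\mu(u),\qquad
 |\varepsilon_j|\leq m'K+2m\Bigl(M|P_j(S_1)|+4\sum_i\|\tau_i\|_1\Bigr)
\]
give
\[
\begin{array}{lll}
 s=2:&N'\geq8.2\cdot10^7,&|\varepsilon_j|\leq1.35\cdot10^7,\\
 s=3:&N'\geq5.6\cdot10^{14},&|\varepsilon_j|\leq5.1\cdot10^{13}.
\end{array}
\]
In both cases $2s\|\varepsilon\|_2\leq N'\leq|\Sigma|$.

Add the points one at a time. Choose each from
$u_{13}^4\sigma\{1,u_5,\ldots,u_5^{60}\}$, with a new $\sigma\in\Sigma^4$.
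These $61$ points come within angle $0.1$ of every point of $S^1$, since
$|\arg u_5/2\pi-36/61|<2\cdot10^{-4}$. Let
$\varphi(u)=-\operatorname{Re}\sum\overline{\varepsilon_j}u^j$. Integration
against $1-\operatorname{Re}(\overline{\varepsilon_j}u^j)/|\varepsilon_j|$
shows that $\max\varphi\geq|\varepsilon_j|/2$. The second derivative of
$\varphi$ is at most $10\|\varepsilon\|_2$ in modulus. So some available
point has
\[
 \varphi(u)\geq\Bigl(\frac1{2\sqrt s}-0.05\Bigr)\|\varepsilon\|_2 .
\]
Adding it changes $\|\varepsilon\|_2^2$ by $s-2\varphi(u)$. The norm thus
drops by at least $1/(2s)$ whenever it is at least $30$, and otherwise
stays below $31$. After $N'$ steps, the remaining error $\xi^*$ has mass
zero and $|\xi^*_j|<31$.

We claim that $\xi^*\in\sigma_0\cM_n+\sigma_1\cM_n$, where points act
through $\Psi$. This can be checked at each prime. At a nonsplit prime the
lattice is $\cR'_\ell$, and Theorem~\ref{thm:div} and Lemma~\ref{lem:seed}
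apply. At a prime dividing $H$, the points $\sigma_0,\sigma_1$ occupy the
two layers $0$ and $1$. At $5$ and $13$ there are intermediate layers. So
at every split prime, Lemma~\ref{lem:cube} shows that the lattice contains
$e_0$ and the moment vector of every point used. Hence
$\xi^*=\sigma_0\xi'+\sigma_1\xi''$ with $\xi',\xi''\in\cM_n$.

We may alter this decomposition by elements of
$\sigma_0\cM_n\cap\sigma_1\cM_n$. At primes not dividing $13H$ the two
lattices agree, and at the others both contain $13e_0$. The intersection
thus has an element of mass $13$, and we can arrange $|\xi'_0|\leq6$.

By Lemmas~\ref{lem:newton} and~\ref{lem:cube}, the intersection also
contains $D\beta^j(2-\ii)^{-4jn}\Z[\ii]e_j$ for $j\geq1$. Here
$D=13\cdot5^sw_4\cdots w_{8s}$, and $\beta$ is the Gaussian numerator of
$\sigma_0\sigma_1$, so that $|\beta|=(13^5H)^2$. Since
$D|\beta|\leq5^{2n}$, we can arrange $|\xi'_j|\leq1$ for $j\geq1$. Now
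Lemma~\ref{lem:strip} applies to both $\xi'$ and $\xi''$, and exchanges in
$A$ remove the error exactly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Theorem~\ref{thm:div}. Designs with $L_t$ points are given by
$\{\pm1\}$ and $\mu_4$ for $t\leq3$, by~\cite{CHY} for $4\leq t\leq7$, and
by Proposition~\ref{prop:small} for $8\leq t\leq15$.

For $s\geq4$, Proposition~\ref{prop:large}(i) gives a $4s$-design $X$ whose
$L_{4s}$ points are distinct modulo $\mu_4$. Then $X\cup(-X)$ is a
$(4s+1)$-design and $\mu_4X$ is a $(4s+3)$-design, of the required sizes.

Finally, $T$ is infinite, so a finite set has arbitrarily many disjoint
rational rotations. Their unions give all positive multiples of $L_t$.
\end{proof}

\section{Families of optimal designs}\label{sec:infinite}

An optimal design has no proper subdesign that could be rotated on its
own. We instead divide it into many pieces and rotate all of them along a
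rational curve.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $t=4s$ be large. Write $L_t=L'L''$, with $L'$ a power of two and $L''$
odd. Both $L'/4^t$ and $L''/4^t$ grow at least exponentially. Put
\[
 x=U+U^{-1}-2,\qquad y=V+V^{-1}-2,\qquad
 \mathcal D_M=\{e\in\Z^2:|e_1|+|e_2|\leq M\}.
\]
Identify a measure on $\mathcal D_M$ with a Laurent polynomial in $U,V$.
Measures invariant under both sign changes correspond to polynomials in
$x,y$ of total degree at most $M$.

\emph{The sizes of the pieces.} Let $K\in[t^7,2t^7)$ be a power of two. Put
$M=t^3K^2$ and $\mathcal G=\mathcal D_M\cap K^2\Z^2$. Let $\mu_0$ be the
probability measure giving weight $1/K$ to each nonzero point of
$\mathcal G$ and the rest to the origin. The coefficient of $x^k$ in
$U^m+U^{-m}$ is $\frac mk\binom{m+k-1}{2k-1}$. It is divisible by $K$ if
$K^2\mid m$ and $1\leq k<2t$. So the terms of $\mu_0$ of degree below $2t$
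in $x,y$ have integer coefficients.

By Markov's inequality, the supremum on $\mathcal D_M$ of a polynomial of
degree $4t$ is at most twice its supremum on $\mathcal G$. By duality, the
uniform probability measure $\mu_1$ on $\mathcal D_M$ has the same moments
through degree $4t$ as a symmetric signed measure $\mu_2$ on $\mathcal G$
of norm at most $2$. All weights of $\mu=\mu_0+(\mu_1-\mu_2)/2K$ on
$\mathcal D_M$ are at least $t^{-O(1)}$. Moreover
\[
 \mu=Q+x^th'+y^th'',\qquad Q\in\Z[x,y],\quad Q(0,0)=1,
\]
with $h',h''$ supported on $\mathcal D_{M-t}$.

Round the Laurent coefficients of $L'h'$ and $L''h''$ to integers,
obtaining $H'$ and $H''$. Put
\[
 N=L_tQ+L''x^tH'+L'y^tH''=\sum_{e\in\mathcal D_M}N_eU^{e_1}V^{e_2}.
\]
Then $\sum N_e=L_t$ and $|N_e-L_t\mu(e)|\leq4^t(L'+L'')$. Hence every
$N_e\geq8^t$.

\emph{The moments of the pieces.} Let $q'=2^{c_2}$ and
$q''=\prod_{\ell\equiv3\,(4)}\ell^{c_\ell}$. Define
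\[
 E_1=q''^2x-q'^2y,\qquad
 E_k(U^k,V^k)=\prod_{\omega^k=\omega'^k=1}E_1(\omega U,\omega'V).
\]
The integer Laurent polynomial $E_k$ is supported on $\mathcal D_k$. It is
a unit times $x^k$ modulo $q'$, and a unit times $y^k$ modulo $q''$. For
$1\leq k\leq t$ put
\[
 C_k=5^{-a}E_k\cdot
 \bigl(\lambda'_kL''x^{t-k}H'+\lambda''_kL'y^{t-k}H''\bigr).
\]
Choose the integers $0\leq\lambda'_k,\lambda''_k<q'q''$ so that
\[
 C_k\equiv L''x^tH'\pmod{q'},\qquad C_k\equiv L'y^tH''\pmod{q''}.
\]
The coefficients of $5^aC_k$ are at most $\exp(t^{O(1)})$ in modulus,
independently of $a$. So for some $a=t^{O(1)}$ all coefficients $C_{k,e}$
have modulus at most $1$.

The vector $\xi^{(e)}=(N_e,C_{1,e},\ldots,C_{t,e})$ lies in
$\Z\Phi(1)+L'\Z e_0+q'\cO_2\subset\cR_2$. In the same way it lies in
$\cR_\ell$ for every $\ell\equiv3\pmod4$. Proposition~\ref{prop:large}(ii)
gives sets $X_e$ with $\Phi(X_e)=\xi^{(e)}$.

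\emph{The family.} For $\zeta\in T$ put
\[
 b=\frac{q''\zeta-q'}{q''-q'\zeta}\in T,\qquad U=\zeta/b,\qquad V=\zeta b,
 \qquad X(\zeta)=\sum_eU^{e_1}V^{e_2}X_e .
\]
Squaring $q''(\zeta-b)=q'(1-\zeta b)$ gives $E_1(U,V)=0$. Therefore
$P_k(X(\zeta))=C_k(U^k,V^k)=0$ for $1\leq k\leq t$.

No nontrivial monomial in $U,V$ is constant in $\zeta$. So, apart from
finitely many $\zeta$, the $L_t$ points of $X(\zeta)$ are distinct modulo
$\mu_4$. Then $X(\zeta)$, $\{\pm1\}X(\zeta)$, and $\mu_4X(\zeta)$ give
optimal designs at the strengths $4s,\ldots,4s+3$.

The finite set of quotients of the points of a design is an isometry
invariant. Here it contains $cU(\zeta)$ for a fixed $c\in T$. Each isometry
class therefore occurs for only finitely many $\zeta$.
\end{proof}

\appendix
\section{Certificates for strengths 8 through 15}\label{app}

Each row below is verified by direct substitution. Within each block, the
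rows are linearly independent modulo $2$.

\subsection{The vectors $\tau_i$}

Order $W$ as $1,u_{13},u_{17},u_{13}u_{17}$, followed for $s=2$ by $u_{29}$
times these points. The following rows satisfy \eqref{eq:digit}. For $s=2$
they are
\[
\begin{array}{rrrrrrrr}
5&6&4&-3&-3&-6&-9&6\\
1&11&1&-5&-4&-2&4&-6\\
0&-1&-3&-15&21&7&1&-10\\
9&2&-3&-5&16&-11&-5&-3\\
-4&-2&7&-6&11&-8&17&10\\
-17&15&1&28&-10&-3&2&9\\
1&18&-10&-7&15&20&-8&21\\
22&-3&3&16&-4&-12&17&-14
\end{array}
\]
with $\sum\|\tau_i\|_1=529$ and $\sigma<200$. For $s=3$ they are
\[
\begin{array}{rrrr}
-54893&-28801&36516&102428\\
-30271&-73247&87352&-33959\\
27319&-137992&-111478&52026\\
277650&86675&137575&157475
\end{array}
\]
with $\sum\|\tau_i\|_1=1435657$ and $\sigma<8.1\cdot10^5$.

\subsection{The kernel on $S_1$}

For $s=3$ we have $S_1=C$, and the kernel has dimension one. In the
notation of \eqref{eq:chi}, it is spanned by the antisymmetric integer
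function
\[
 96\cdot23\cdot29\cdot31\cdot37\cdot41\cdot43\cdot47\cdot\chi/(AB),
\]
whose values have modulus below $4\cdot10^9$.

For $s=2$, the set $S_1$ is a rotation of the points $\alpha^4/32045^2$,
with $\alpha=a\pm b\ii$ as below. The kernel has dimension $11$. The table
gives the values at $a+b\ii$ of five symmetric and six antisymmetric kernel
vectors.
\[
\begin{array}{c|rrrrrrrr}
a&179&19&173&67&163&157&109&131\\
b&2&178&46&166&74&86&142&122\\\hline
&-36&19&32&88&-116&-20&65&-32\\
&12&19&-73&27&15&27&-54&27\\
\text{symmetric}&-1&-38&58&1&45&-64&-127&126\\
&-137&133&6&72&30&-153&-14&63\\
&-186&171&108&-113&-32&60&-61&53\\\hline
&-1019&-159&209&532&286&-24&-185&-160\\
&247&342&121&-26&26&121&342&247\\
\text{antisymmetric}&378&109&117&714&1095&-580&-58&373\\
&-537&119&-334&-528&124&-83&516&307\\
&-334&-157&-87&-617&-743&48&132&1180\\
&-22&336&310&-177&144&-933&-714&302
\end{array}
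\]
The symmetric rows are orthogonal to $1$, $(ab)^2$, and $(ab)^4$. The
antisymmetric rows are orthogonal to $ab(a^2-b^2)$ and $(ab)^3(a^2-b^2)$.
Every absolute column sum is below $3000$.

\subsection{Interpolation}

Every real trigonometric polynomial $f$ of degree at most $s$ satisfies
\begin{equation}\label{eq:interp}
 \max_{S^1}|f|\leq\lambda\Bigl(\sum_{u\in S_1}f(u)^2\Bigr)^{1/2}.
\end{equation}

For $s=2$, the arguments of the points $\alpha^4$, rounded to $0.1^\circ$,
are
\[
 \pm2.6,\ \pm24.4,\ \pm59.6,\ \pm87.9,\ \pm97.7,\ \pm114.9,\ \pm150.0,\
 \pm171.9 .
\]
All gaps are below $36^\circ$. Bernstein's inequality for $f''$, applied
at a maximum of $|f|$, gives a node where
$|f|\geq(1-2(\pi/10)^2)\max|f|\geq\frac45\max|f|$.

For $s=3$, the arguments are $\pm27.6$, $\pm62.8$, $\pm84.6$, $\pm175.1$.
Omit one node of the last pair. For each of the seven remaining arguments
$\theta_i$ we have
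$\prod_{j\ne i}|\sin\frac12(\theta_i-\theta_j)|>0.028$. Each Lagrange
polynomial is therefore bounded by $36$, and $36\sqrt7<100$.

\end{document}
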